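\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\FAW}{\mathrm{FAW}}
\newcommand{\vN}{\operatorname{vN}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Probc}{\operatorname{Prob}_{\mathrm{c}}}
\newcommand{\Ad}{\operatorname{Ad}}
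\newcommand{\Out}{\operatorname{Out}}
\newcommand{\mean}{\operatorname{mean}}

\begin{document}

\begin{center}
{\Large\bf Non-classification of free Araki-Woods factors by averaging}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Sasyk, T\"ornquist and Vaes that measure equivalence is Borel reducible to isomorphism of free Araki-Woods factors whose $\tau$-invariant is the usual topology. The necessary rigidity comes from averaging the creation operators over a relative modular group. We also shorten the proof that equality of $\tau$-topologies is not classifiable by countable structures.
\end{abstract}

\section{Introduction}

The classification of \emph{amenable} factors by Connes and Haagerup \cite{Co75,Ha85} leaves, in type III$_0$, an ergodic flow as the complete invariant. No countable structure can take its place, even for the classical Araki-Woods factors \cite{ST09}. Shlyakhtenko's \emph{free Araki-Woods factors} \cite{Sh96} are nonamenable counterparts of the latter, built from orthogonal representations of $\R$. In the almost periodic type III case, a countable subgroup of $\R$ classifies them. Sasyk, T\"ornquist and Vaes showed that nothing of this kind is possible in general: by \cite[Theorem 2.2]{STV17}, equivalence of nonatomic measures on the Cantor set is Borel reducible to isomorphism of free Araki-Woods factors, all having the usual topology on $\R$ as their $\tau$-invariant.

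The difficult point is to recover the measure class from the factor. In \cite{STV17}, this is quoted from the work of Houdayer, Shlyakhtenko and Vaes \cite{HSV16}, who compare the free quasi-free state $\vphi$ with a state $\psi$ having a nonamenable centralizer. They pass to the continuous core and use deformation/rigidity theory to intertwine the two copies of $L(\R)$ given by $\psi$ and $\vphi$. A separate criterion turns this into a unitary conjugacy between corners of the states, and a further lemma compares the spectral measure of a state with that of a corner. Isono's recent extension to $q$-Araki-Woods factors \cite{Is26} follows the same strategy, with a boundary property for crossed products and a malleable deformation as its input.

We reprove the theorem of \cite{STV17} in full as Theorem \ref{thm.main}, using no result of \cite{HSV16}. There is no core, deformation or intertwining-by-bimodules in the argument, which takes place on the Fock space. The commutator of a left creation operator with a generator of the commutant is a scalar multiple of the vacuum projection, and applying the modular group of $\vphi$ to that generator \emph{only changes the scalar}. So if the relative modular group $\Delta_{\psi,\vphi}^{it}$ has no eigenvector, averaging over it maps the Cuntz algebra of creation operators into the centralizer of $\psi$, which is then amenable (Lemma \ref{lem.eigenvector}). If there is an eigenvector, a second average produces bounded operators intertwining the two modular operators (Proposition \ref{prop.rigid}). Besides basic modular theory, these two steps need only the injectivity of the bidual of the Cuntz algebra.

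Both statements follow from \cite[Theorem 5.1 and Lemma 2.1]{HSV16}; our contribution is their proof. Its model is Ozawa's solidity theorem \cite{Oz03}, where an average kills the compact operators and a nuclear C$^*$-algebra yields amenability. The commutation of left and right operators modulo compacts was used for free Araki-Woods factors by Houdayer and by Houdayer and Isono, see \cite[Appendix C]{HI15}. Biduals serve to handle normality in \cite{DKP22,DP23}, and averages of finite rank operators over $\Delta_{\psi,\vphi}^{it}$ occur in the proof of \cite[Theorem 3.1]{HSV16}. Our family of factors is a variant of the one in \cite[Example 5.4]{HSV16} and \cite{STV17}, and we parametrize it, as in \cite{STV17}, by inverse distribution functions. In Section \ref{sec.tau}, which is independent of the rest, we shorten the category argument for the second main result of \cite{STV17}, on $\tau$-topologies.

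\section{Non-classification of the factors}

Fix a separable, infinite dimensional Hilbert space $\cH$, with inner product linear in the first variable. Let $\cF = \cF(\cH) = \C\Omega \oplus \bigoplus_{n \geq 1} \cH^{\ot n}$ be its full Fock space, and write $\ell(\xi)$ and $r(\xi)$ for the left and right creation operators. The set $\vN(\cF)$ of von Neumann algebras on $\cF$ carries the Effros Borel structure, generated by the functions $M \mapsto \|\omega|_M\|$ with $\omega \in B(\cF)_*$.

\begin{definition}[\cite{Sh96,STV17}]
Let $J$ be an anti-unitary involution of $\cH$ and $h$ a self-adjoint operator with $JhJ = -h$. Put $S = Je^{h/2}$. The associated free Araki-Woods factor is
$$\Gamma(J,h) = \{ s(\xi) \mid \xi \in D(S) \}'' \quad\text{where}\quad s(\xi) = \ell(\xi) + \ell(S\xi)^* \; .$$
We write $\FAW \subset \vN(\cF)$ for the set of all these factors, with the induced Borel structure.
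\end{definition}

This is the space of \cite{STV17}, where $(1+e^h)^{-1}$ is used as the parameter. Put $M = \Gamma(J,h)$ and $U_t = e^{ith}$. By \cite{Sh96}, the vector $\Omega$ is cyclic and separating for $M$, and the \emph{free quasi-free state} $\vphi = \langle \,\cdot\, \Omega,\Omega\rangle$ has modular data
\begin{equation}\label{eq.modular}
\Delta_\vphi^{it} = 1 \oplus \bigoplus_{n \geq 1} U_t^{\ot n} \quad\text{and}\quad J_M(\xi_1 \ot \cdots \ot \xi_n) = J\xi_n \ot \cdots \ot J\xi_1 \; .
\end{equation}
In particular, $M' = J_M M J_M$ is generated by a self-adjoint family of operators of the form $r(\eta) + r(\eta')^*$. The factor $M$ is full, and Connes' invariant $\tau(M)$, the weakest topology on $\R$ for which the modular homomorphism $\R \to \Out(M)$ is continuous, is also the weakest one for which $t \mapsto U_t$ is strongly continuous; see \cite[Corollary 8.6]{Sh97} and \cite[Th\'eor\`eme 2.7]{Va04}.

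We write $\Probc(C)$ for the space of nonatomic probability measures on the Cantor set $C$, with the weak topology, and $\approx$ for mutual absolute continuity.

\begin{theorem}\label{thm.main}
There is a Borel map $\Theta : \Probc(C) \to \FAW$ such that $\Theta(\mu) \cong \Theta(\nu)$ if and only if $\mu \approx \nu$, and such that $\tau(\Theta(\mu))$ is the usual topology on $\R$ for every $\mu$. Consequently, isomorphism on $\FAW$ is not classifiable by countable structures.
\end{theorem}

\begin{proof}
We first embed $C$ in $(0,1)$. Choose an injection $k$ from the nonempty finite binary words to the positive integers and put $c(x) = \sum_{n \geq 1} 4^{-k(x_1 \cdots x_n)}$ for every infinite binary sequence $x$. The map $c$ is continuous. No carries occur when $c(x)$ and $c(y)$ are added in base $4$. The nonzero digits of the sum mark the initial segments of $x$ and $y$, so the sum determines $\{x,y\}$. We may thus identify $C$ with the range of $c$. It is a Lebesgue null set, because the digits $2$ and $3$ are not used, and
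\begin{equation}\label{eq.sidon}
a + b = a' + b' \quad\Longrightarrow\quad \{a,b\} = \{a',b'\} \qquad\text{for } a,b,a',b' \in C \; .
\end{equation}

{\bf Construction.} Let $\lambda$ be the Lebesgue measure on $[0,1]$ and put $\rho_\mu = (\mu + \lambda)/2$. The distribution function $F_\mu$ of $\rho_\mu$ is a homeomorphism of $[0,1]$. Its inverse $q_\mu$ is $2$-Lipschitz and sends $\lambda$ to $\rho_\mu$. Realize $\cH$ as $\C^2 \oplus L^2(\lambda) \oplus L^2(\lambda)$, view $q_\mu$ as a multiplication operator, and define
$$J(z \oplus f \oplus g) = \overline{z} \oplus \overline{g} \oplus \overline{f} \; , \qquad h_\mu = 0 \oplus q_\mu \oplus (-q_\mu) \; , \qquad \Theta(\mu) = \Gamma(J,h_\mu) \; .$$
Weak convergence to a nonatomic measure implies uniform convergence of distribution functions, and $\|q_\mu - q_\nu\|_\infty \leq 2\|F_\mu - F_\nu\|_\infty$. So every $*$-polynomial $p_\mu$ in the generators $s(\xi)$ of $\Theta(\mu)$ is norm continuous in $\mu$. By Kaplansky's density theorem, $\|\omega|_{\Theta(\mu)}\|$ is the supremum of the continuous functions $|\omega(p_\mu)|/\max(1,\|p_\mu\|)$. Hence $\Theta$ is Borel.

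The unitary $f \mapsto f \circ F_\mu$ from $L^2(\lambda)$ to $L^2(\rho_\mu)$ turns $q_\mu$ into multiplication by the variable. If $\mu \approx \nu$, multiplication by $(d\rho_\mu/d\rho_\nu)^{1/2}$ identifies $L^2(\rho_\mu)$ with $L^2(\rho_\nu)$. These unitaries commute with complex conjugation. They therefore give a unitary of $\cH$ that commutes with $J$ and carries $h_\mu$ to $h_\nu$, so that $\Theta(\mu) \cong \Theta(\nu)$.

If $e^{it_n h_\mu} \to 1$ strongly, then $\int_0^1 |e^{it_n x} - 1|^2 \, dx \to 0$ because $\lambda \leq 2\rho_\mu$, and this forces $t_n \to 0$. So $\tau(\Theta(\mu))$ is the usual topology.

{\bf Recovering the measure class.} Let $\vphi_\mu$ be the free quasi-free state of $\Theta(\mu)$, and let $\kappa$ be the sum of $\rho_\mu$ and its image under $x \mapsto -x$. By \eqref{eq.modular}, the operator $\log \Delta_{\vphi_\mu}$ vanishes on $\cF(\C^2)$, and on the orthogonal complement its spectral null sets are the common null sets of the measures $\kappa^{*n}$, $n \geq 1$.

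These measures have no atoms, so $\cF(\C^2)$ is the whole kernel. The standard basis of $\C^2$ gives two free semicircular elements in the centralizer of $\vphi_\mu$. They generate a copy $Q$ of $L(\F_2)$ with $\overline{Q\Omega} = \cF(\C^2)$, see \cite{Vo83}. Since $\vphi_\mu$ is a faithful trace on its centralizer, the centralizer equals $Q$. It is thus a nonamenable factor.

For $t \neq 0$, \eqref{eq.sidon} shows that $C - t$ meets $C$ in at most one point and $-C$ in at most two. As $C - t$ is also Lebesgue null, $\kappa(C - t) = 0$. Therefore $\kappa^{*n}(C) = \int \kappa(C-t) \, d\kappa^{*(n-1)}(t) = 0$ for $n \geq 2$, while $\kappa|_C = \mu/2$. It follows that for Borel sets $B \subset C$,
\begin{equation}\label{eq.recover}
1_B(\log \Delta_{\vphi_\mu}) = 0 \quad\text{if and only if}\quad \mu(B) = 0 \; .
\end{equation}
Suppose now that $\Theta(\mu) \cong \Theta(\nu)$, and transport $\vphi_\nu$ to a state $\psi$ on $\Theta(\mu)$. Proposition \ref{prop.rigid} below and \eqref{eq.recover} show that $\mu(B) = 0$ implies $\nu(B) = 0$. By symmetry, $\mu \approx \nu$.

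The last assertion follows because, by \cite[Theorem 2.1]{KS99}, the relation $\approx$ on $\Probc(C)$ is not classifiable by countable structures.
\end{proof}

\section{Rigidity of the free quasi-free state}

Let $M = \Gamma(J,h)$ and $\vphi$ be as above. Let $\psi$ be any faithful normal state on $M$, with centralizer $M^\psi$. Connes' cocycle $w_t = [D\psi : D\vphi]_t \in M$ defines the strongly continuous unitary group
$$W_t = w_t \Delta_\vphi^{it} \; , \quad\text{which satisfies}\quad W_t x W_t^* = \sigma_t^\psi(x) \quad\text{for } x \in M \; .$$
Thus $M^\psi = M \cap \{W_t\}'$. We realize $\Delta_\psi$ in the standard form of $M$ on $\cF$. Then
\begin{equation}\label{eq.standard}
\Delta_\psi^{it} = w_t \, J_M w_t J_M \, \Delta_\vphi^{it} \; ,
\end{equation}
since both sides are the canonical implementation of $\sigma_t^\psi = \Ad w_t \circ \sigma_t^\vphi$; see \cite[Chapters VIII and IX]{Ta03}.

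For a bounded, weakly continuous function $f$ on $\R$ with values in $\C$ or $B(\cF)$, we denote by $\mean_t f(t)$ the $\sigma$-weak limit of $\frac{1}{2n} \int_{-n}^n f(t) \, dt$ along a fixed free ultrafilter on $\N$. This mean is translation invariant.

\begin{proposition}\label{prop.rigid}
Assume that $M^\psi$ is a nonamenable factor. If $B \subset \R$ is a Borel set with $1_B(\log \Delta_\vphi) = 0$, then $1_B(\log \Delta_\psi) = 0$.
\end{proposition}

\begin{proof}
Lemma \ref{lem.eigenvector} below provides $\zeta \neq 0$ and $a \in \R$ with $W_t \zeta = e^{iat} \zeta$ for all $t$. Put
$$\cV = \{ v \in M \mid W_t v \Delta_\vphi^{-it} = e^{iat} v \text{ for all } t \in \R \} \; ,$$
and note that $W_t x \Delta_\vphi^{-it} = w_t \sigma_t^\vphi(x) \in M$ for $x \in M$. For every $x \in M$, the element $v = \mean_t e^{-iat} W_t x \Delta_\vphi^{-it}$ lies in $\cV$ and satisfies $\langle v\Omega,\zeta\rangle = \langle x\Omega,\zeta\rangle$. So $\cV \neq \{0\}$. The closed linear span of $\cV\cF$ is invariant under $M'$, under all $W_t$ and under $M^\psi$. Its projection is therefore a nonzero central projection of $M^\psi$, and equals $1$.

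Take $v,v' \in \cV$ and put $Y = v \, J_M v' J_M$. By \eqref{eq.standard} and the antilinearity of $J_M$,
$$\Delta_\psi^{it} \, Y \, \Delta_\vphi^{-it} = w_t \sigma_t^\vphi(v) \; J_M \, w_t \sigma_t^\vphi(v') \, J_M = e^{iat} e^{-iat} \, Y = Y \; .$$
Hence $1_B(\log \Delta_\psi) \, Y = Y \, 1_B(\log \Delta_\vphi) = 0$. Since $\cV\cF$ is total in $\cF$, the ranges of these operators $Y$ are total as well. So $1_B(\log \Delta_\psi) = 0$.
\end{proof}

Let $\cT$ be the C$^*$-algebra generated by all $\ell(\xi)$, $\xi \in \cH$. An orthonormal basis of $\cH$ gives a generating sequence of isometries with orthogonal ranges, so $\cT$ is the Cuntz algebra $\mathcal{O}_\infty$. It is nuclear \cite{Cu77}, and the bidual of a nuclear C$^*$-algebra is injective \cite{EL77}. For von Neumann algebras, we use amenable and injective as synonyms.

\begin{lemma}\label{lem.eigenvector}
If $(W_t)_{t \in \R}$ has no eigenvector, then $M^\psi$ is amenable.
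\end{lemma}

\begin{proof}
Define the unital completely positive map
$$E : B(\cF) \to B(\cF) : E(X) = \mean_t W_t X W_t^* \; .$$
Its values commute with all $W_t$. Its restriction to $M$ is the $\psi$-preserving conditional expectation onto $M^\psi$, and is therefore normal.

{\bf Claim.} We have $E(\cT) \subset M^\psi$.

As there is no eigenvector, Wiener's theorem gives $\mean_t |\langle W_t \alpha,\beta\rangle| = 0$ for all $\alpha,\beta \in \cF$. Consequently,
\begin{equation}\label{eq.wiener}
\mean_t \, c(t) \, W_t R W_t^* = 0 \quad\text{whenever $R$ has finite rank and $c \in C_b(\R)$.}
\end{equation}
Let $y = r(\eta) + r(\eta')^*$ be one of the generators of $M'$. Because $y$ commutes with $w_t$,
$$y_t := W_t^* y W_t = \Delta_\vphi^{-it} y \Delta_\vphi^{it} = r(U_{-t}\eta) + r(U_{-t}\eta')^* \; .$$
Writing $P$ for the projection onto $\C\Omega$, one checks on elementary tensors that
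$$[\ell(\xi),y_t] = -\langle \xi, U_{-t}\eta' \rangle \, P \quad\text{and}\quad [\ell(\xi)^*,y_t] = \langle U_{-t}\eta, \xi \rangle \, P \; .$$
So if $X = X_1 \cdots X_n$, with every $X_j$ of the form $\ell(\xi)$ or $\ell(\xi)^*$, the Leibniz rule gives
$$[X,y_t] = \sum_{j=1}^n c_j(t) \, R_j \quad\text{with}\quad c_j \in C_b(\R) \; , \quad R_j = X_1 \cdots X_{j-1} \, P \, X_{j+1} \cdots X_n \; .$$
The $R_j$ have finite rank and do not depend on $t$. By \eqref{eq.wiener},
$$[E(X),y] = \mean_t W_t \, [X,y_t] \, W_t^* = 0 \; .$$
Thus $E(X) \in M \cap \{W_t\}' = M^\psi$. The products $X$ span a norm dense subspace of $\cT$, which proves the claim.

By the claim, $E|_\cT$ extends to a normal unital completely positive map $\widetilde{E} : \cT^{**} \to M^\psi$. Let $A = \cT \cap M$. This C$^*$-algebra contains all $s(\xi)$, so the inclusion $A \subset M$ extends to a normal surjective $*$-homomorphism $\pi : A^{**} \to M$. On $A^{**} \subset \cT^{**}$ we have $\widetilde{E} = E \circ \pi$, because both maps are normal and they agree on $A$. Now $\pi$ maps a direct summand of $A^{**}$ isomorphically onto $M$. If $\iota$ denotes the inverse of this isomorphism, the composition
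$$M^\psi \overset{\iota}{\longrightarrow} \cT^{**} \overset{\widetilde{E}}{\longrightarrow} M^\psi$$
is the identity. Both arrows are completely positive contractions and $\cT^{**}$ is injective. Hence $M^\psi$ is injective.
\end{proof}

\section{\boldmath Non-classification of $\tau$-topologies}\label{sec.tau}

Let $G$ be a noncompact, second countable, locally compact abelian group. For $\mu \in \Prob(\Gh)$, let $\tau(\mu)$ be the weakest topology on $G$ for which the representation of $G$ on $L^2(\Gh,\mu)$ by multiplication is strongly continuous. Thus $g_n \to e$ in $\tau(\mu)$ exactly when $\widehat{\mu}(g_n) \to 1$. An equivalence relation on a Polish space is \emph{generically $S_\infty$-ergodic} if each Baire measurable homomorphism to the orbit relation of a continuous $S_\infty$-action on a Polish space sends a comeager set into one orbit. Together with meagerness of all classes, this rules out classification by countable structures.

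The next statement is \cite[Theorem 3.1]{STV17}. As in that paper, we deduce ergodicity from \cite{KS99} and play atomic measures against measures whose Fourier transform vanishes at infinity. A direct covering by nowhere dense sets replaces the repeated extraction of generic subsequences.

\begin{theorem}
Let $K \subset \Gh$ be the support of a probability measure $\mu_1$ with $\widehat{\mu_1} \in C_0(G)$. On $\Prob(K)$, write $\mu \sim \nu$ when $\tau(\mu) = \tau(\nu)$. Then $\sim$ is generically $S_\infty$-ergodic and its classes are meager. So it is not classifiable by countable structures.
\end{theorem}

\begin{proof}
Every probability measure $\nu \ll \mu_1$ satisfies $\widehat{\nu} \in C_0(G)$, as one sees by approximating its density in $L^1(\mu_1)$ by trigonometric polynomials. In particular, $\mu_1$ has no atoms and $K$ is perfect. By \cite[Theorem 2]{KS99}, the relation $\approx$ on the probability measures of a perfect Polish space is generically $S_\infty$-ergodic. The coarser relation $\sim$ inherits this property. Now fix $\mu \in \Prob(K)$.

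{\bf Case 1.} Some sequence $g_n \to \infty$ converges to $e$ in $\tau(\mu)$. The class of $\mu$ is then covered by the closed sets
$$\bigl\{ \nu \bigm| |\widehat{\nu}(g_n)| \geq 1/2 \text{ for all } n \geq N \bigr\} \; , \qquad N \geq 1 \; .$$
These miss the measures $\nu \ll \mu_1$, which are dense in $\Prob(K)$.

{\bf Case 2.} There is no such sequence. Take increasing compact sets $L_N$ whose interiors cover $G$. The class of $\mu$ is covered by the closed sets
$$\bigl\{ \nu \bigm| |1 - \widehat{\nu}(g)| \geq 1/N \text{ for all } g \notin L_N \bigr\} \; , \qquad N \geq 1 \; .$$
These miss the dense set of finitely supported measures. Indeed, for $\chi_1,\ldots,\chi_m \in \Gh$, finitely many translates of $\{g \mid \max_j |1-\chi_j(g)| < 1/N\}$ cover $G$, so this set is not contained in $L_N$.

In both cases, the class of $\mu$ is meager.
\end{proof}

\end{document}
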